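\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
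\DeclareMathOperator{\mdc}{mdc}
\newcommand{\mdcg}{\mdc_{\mathrm{vg}}}

\theoremstyle{plain}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{conv}{Convention}
\numberwithin{equation}{section}

\begin{document}

\title[Compact subvarieties of $\cA_g$: a short proof]{A short proof of the dimension bounds for compact subvarieties of $\cA_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Grushevsky, Mondello, Salvati Manni and Tsimerman that compute the largest dimension of a compact subvariety, and of a Hodge-generic compact subvariety, of the moduli space $\cA_g$ of complex principally polarized abelian varieties. In place of a classification of compact special subvarieties we prove one inequality for complete families with simple generic fiber. The only transcendence statement that is needed is proved directly.
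\end{abstract}

\maketitle

\section{Introduction}

\subsection{Compact subvarieties of $\cA_g$}
Let $\cA_g$ be the coarse moduli space of complex principally polarized abelian varieties of dimension $g\ge1$. It is quasi-projective but not projective, and one would like to know how large its compact subvarieties can be. As in \cite{GMST}, we write $\mdc(\cA_g)$ for the largest dimension of a compact subvariety, and $\mdcg(\cA_g)$ for the largest dimension of an irreducible one that contains a very general point.

Keel and Sadun \cite{KS} proved Oort's conjecture that $\mdc(\cA_g)<g(g-1)/2$ for $g\ge3$. Grushevsky, Mondello, Salvati Manni and Tsimerman then computed both numbers. The purpose of this paper is to give a simpler proof of their two main theorems. An irreducible subvariety of $\cA_g$ is called \emph{Hodge-generic} if one of its points has Hodge group $\Sp_{2g}$.

\begin{mthm}[\cite{GMST}]\label{thm:A}
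Hodge-generic compact subvarieties of $\cA_g$ have dimension at most $g-1$, and this value is attained. Moreover $\mdcg(\cA_g)=g-1$.
\end{mthm}

\begin{mthm}[\cite{GMST}]\label{thm:B}
For every $g\ge1$,
\[
\mdc(\cA_g)=\max\left(g-1,\ \left\lfloor\frac{\lfloor g/2\rfloor^2}{4}\right\rfloor\right).
\]
\end{mthm}

\subsection{Families with simple generic fiber}
We deduce the upper bound in Theorem~\ref{thm:B} from the following statement. The \emph{number of moduli} of a family is the generic rank of its period map.

\begin{mthm}\label{thm:C}
Consider a polarized abelian scheme of relative dimension $g\ge1$, with $d$ moduli, over a smooth connected projective variety. If its very general fiber is simple, then either $d\le g-1$, or
\[
d\le (a-1)\,\frac{b^2}{4}\qquad\text{for some positive integers $a,b$ with $ab=g$.}
\]
\end{mthm}

\subsection{Idea of the proof of Theorem~\ref{thm:A}}
The contradiction we aim for is the one found in \cite{GMST}: over a compact base, an elliptic curve contained in the fibers cannot vary in moduli.

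For a given plane in the first homology to be a Hodge substructure is a condition of codimension $g-1$. In a family with at least $g$ moduli, a \emph{real} plane that is a Hodge substructure at a very general point therefore remains one along a positive-dimensional analytic set. A transversality lemma shows that the period of the plane varies along this set, and that this persists for nearby planes. A nearby \emph{rational} plane then gives a varying elliptic curve.

\subsection{Structure of the proof of Theorem~\ref{thm:B}}
The claimed value of $\mdc(\cA_g)$ is superadditive in $g$, so the upper bound reduces to Theorem~\ref{thm:C}. For a family that violates Theorem~\ref{thm:C} we show the following.
\begin{itemize}
\item[(i)] By a dimension count, its derived Hodge group is as large as the polarization and the endomorphisms allow.
\item[(ii)] By the Hasse--Minkowski theorem, the skew-Hermitian form given by the polarization has an isotropic vector.
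\item[(iii)] This vector lies in a rational plane to which the proof of Theorem~\ref{thm:A} applies. Hence $d\le g-1$, a contradiction.
\end{itemize}

\subsection{Relation to earlier work}
The proof in \cite{GMST} has three parts. It applies the Ax--Schanuel theorem of Mok, Pila and Tsimerman \cite{MPT}. It finds a modular curve in every non-compact special subvariety, using Schmid's $\SL_2$-orbit theorem and the structure of weakly special subvarieties. Finally, in \cite[\S\S5--8]{GMST}, it bounds the compact special subvarieties by means of Satake's classification over $\QQ$, Hasse principles for five kinds of forms, and a separate analysis of tensor product representations.

Here the first part is replaced by Lemma~\ref{lm:transversal}, which is proved in full, and the second by the explicit plane in (iii). Of the third we keep only the list of weights over $\CC$ and the Hasse principle for quadratic forms. We also use Albert's classification, and the monodromy theorem of Deligne and Andr\'e, which already enters \cite{MPT}.

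Several ideas are borrowed. Lemma~\ref{lm:transversal} is a special case of Ax--Schanuel for flat bundles, and its proof is the connection form argument of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite[Theorem~A]{BCFN}, adapted to our setting. The passage from real to rational planes is the usual way to prove density of Hodge loci, see \cite{CP,KU}, and it is also used in \cite{GMST}. For families without endomorphisms, a classification of the kind in (i) was combined with Ax--Schanuel by Andr\'e, Corvaja, Zannier and Gao \cite[\S8 and Appendix~2]{ACZ}, in their study of the Betti map. The examples giving the lower bounds are those of \cite{GMST}. Our contribution is the reduction to Theorem~\ref{thm:C} and its proof along the lines (i)--(iii).

\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes notation and states the classical results that we quote. Section~\ref{sec:elliptic} proves a criterion for the bound $d\le g-1$, and Theorem~\ref{thm:A}. Section~\ref{sec:simple} proves Theorem~\ref{thm:C}, and Section~\ref{sec:max} deduces Theorem~\ref{thm:B}.

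\section{Families of abelian varieties and Hodge groups}\label{sec:prelim}

In this section we collect the background material. For Hodge groups we refer to \cite[\S1]{MZ} and \cite{An}.

\begin{conv}
A \emph{family} is a polarized abelian scheme $A\to Y$ of relative dimension $g\ge1$ over a smooth connected complex quasi-projective variety. It is \emph{complete} if $Y$ is projective. Lie algebras are denoted by the corresponding gothic letters, and a $\QQ$-group is called $\QQ$-simple if its Lie algebra is simple over $\QQ$.
\end{conv}

\subsection{Periods and monodromy}
Let $\wt Y\to Y$ be the universal cover, with deck group $\pi$. Over $\wt Y$ the groups $H_1(A_y,\ZZ)$ are identified with one lattice $\Lambda$, on which $\pi$ acts. The polarization is a symplectic form $\psi$ on $V=\Lambda\otimes\QQ$. Each $y\in\wt Y$ gives a complex structure $J_y$ on $V_\RR$ which is \emph{positive}, meaning that $\psi(\cdot,J_y\cdot)$ is an inner product. The $(-i)$-eigenspace $F_y\subset V_\CC$ of $J_y$ is Lagrangian. The \emph{period map} $y\mapsto F_y$, with values in the Lagrangian Grassmannian $\LG(V_\CC)$, is holomorphic and $\pi$-equivariant. We always denote its generic rank by $d$.

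An irreducible compact subvariety $Z\subset\cA_g$ gives a complete family with $d=\dim Z$: take for $Y$ a resolution of a component of the preimage of $Z$ in the fine moduli space with level $3$ structure.

The \emph{Hodge group} $G_y$ is the smallest $\QQ$-subgroup of $\Sp(V)$ whose real Lie algebra contains $J_y$. It is connected and reductive. Its commutant in $\End(V)$ consists of the endomorphisms commuting with $J_y$, and is $\End(A_y)\otimes\QQ$. One of the groups $G_y$, denoted $G$, contains all the others. We call $y$ \emph{generic} if $G_y=G$. The non-generic points form a countable union of proper closed analytic subsets of $\wt Y$. We write $H$ for the derived group of $G$.

\begin{thm}[{Deligne, Andr\'e; \cite[Theorem~1]{An}, \cite[\S4.1]{De71}}]\label{thm:monodromy}
For any family, the identity component of the Zariski closure of the image of $\pi$ in $\GL(V)$ is a normal $\QQ$-subgroup of $H$. If it is trivial, then the period map is constant.
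\end{thm}

Passing to a finite \'etale cover of $Y$, which changes neither $d$ nor $G$, we assume from now on that $\pi$ acts through $H(\QQ)$.

\subsection{Endomorphisms}\label{sec:albert}
Suppose that $A_y$ is simple for generic $y$, that is, $V$ is an irreducible $G$-module. Then $D=\End_G(V)$ is a division algebra. Adjunction for $\psi$ is an involution $*$ of $D$ with $\tr(\lambda\lambda^*)>0$ for $0\ne\lambda\in D_\RR$, where $\tr$ is the reduced trace over $\QQ$. The central elements fixed by $*$ form a totally real field $K$. We put
\[
k=[K:\QQ],\qquad 2m=\dim_KV,\qquad\text{so that}\quad g=km.
\]
Here $m$ is an integer, since $\psi$ is the trace of a $K$-bilinear symplectic form.

The rule $\psi(\lambda x,x')=\tr(\lambda\,\phi(x,x'))$ for $\lambda\in D$ defines a non-degenerate form $\phi:V\times V\to D$, which is skew-Hermitian:
\[
\phi(\lambda x,\lambda'x')=\lambda\,\phi(x,x')\,\lambda'^*,\qquad \phi(x',x)=-\phi(x,x')^*.
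\]
In particular $\phi(x,x)$ lies in $D^-=\{\lambda\in D:\lambda^*=-\lambda\}$. Let $R\supset G$ be the centralizer of $D$ in $\Sp(V)$, which is the group of $D$-linear isometries of $\phi$.

We have $V_\RR=\bigoplus_\sigma V_\sigma$ and $R_\CC=\prod_\sigma R_\sigma$, where $\sigma$ runs over the $k$ embeddings $K\to\RR$. By Albert's classification there are four possibilities, shown in Table~\ref{table:albert}; see \cite[\S21]{Mu} and \cite[\S2]{Mi}. The quaternion algebras in the table have center $K$. In type III the involution $*$ is quaternionic conjugation. In type IV the center of $D$ is a totally imaginary quadratic extension of $K$.

\begin{table}[ht]
\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Type & $D$ & $\dim_KD^-$ & $V_\sigma\otimes\CC$ & $R_\sigma$ & $n=\dim W_\sigma$\\
\hline\hline
I & $K$ & $0$ & $W_\sigma$ & $\Sp(W_\sigma)$ & $2m$\\
II & indefinite quaternion & $1$ & $W_\sigma^{\oplus2}$ & $\Sp(W_\sigma)$ & $m$\\
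III & definite quaternion & $3$ & $W_\sigma^{\oplus2}$ & $\mathrm{O}(W_\sigma)$ & $m$\\
IV & degree $\delta$ over its center & $\delta^2$ & $(W_\sigma\oplus W_\sigma^\vee)^{\oplus\delta}$ & $\GL(W_\sigma)$ & $m/\delta$\\
\hline
\end{tabular}

\medskip
\caption{The four Albert types}\label{table:albert}
\end{table}

We call the $W_\sigma$, together with the $W_\sigma^\vee$ in type IV, the \emph{constituents}. Since $G$ is reductive with commutant $D$, they are irreducible and pairwise non-isomorphic as $G_\CC$-modules. Since $V$ is irreducible, $\Aut(\CC)$ permutes their isomorphism classes transitively.

\subsection{Three classical facts}

\begin{fact}[{\cite{Sa65}, \cite[1.3.9]{De79}}]\label{fact:weights}
Let $\fs\subset\fsl(U)$ be a simple complex Lie algebra acting irreducibly. Suppose that a semisimple element of $\fs$ has exactly two eigenspaces $U^+,U^-$, and put $e=\dim\bigl(\fs\cap\Hom(U^-,U^+)\bigr)$. Then one of the following holds:
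\begin{itemize}
\item[(a)] $\fs$ is $\fsl(U)$, $\fsp(U)$ or $\fso(U)$;
\item[(b)] $\fs\cong\fsl_{e+1}$ and $U\cong\bigwedge^c\CC^{e+1}$, with $e\ge4$ and $2\le c\le e-1$;
\item[(c)] $\fs\cong\fso_{e+2}$ with $e=5$ or $e\ge7$, and $U$ is a spin or half-spin representation, of dimension $2^{\lceil e/2\rceil}$.
\end{itemize}
\end{fact}

The small values of $e$ omitted from (b) and (c) fall under (a), by the exceptional isomorphisms and triality.

\begin{fact}[{Hasse--Minkowski; \cite[63:19, 66:1]{OM}}]\label{fact:HM}
A quadratic form in at least five variables over a number field has a nontrivial zero if it has one at every real place.
\end{fact}

\begin{fact}[{\cite[Theorems~7.7 and~4.12]{PR}}]\label{fact:groups}
Let $H$ be a connected semisimple $\QQ$-group. Then $H(\QQ)$ is dense in $H(\RR)$. If $H(\QQ)$ has no nontrivial unipotent elements, then its arithmetic subgroups are cocompact in $H(\RR)$.
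\end{fact}

\section{Elliptic curves in the fibers, and Hodge-generic subvarieties}\label{sec:elliptic}

In this section $A\to Y$ is a complete family. We prove a criterion for the bound $d\le g-1$, and deduce Theorem~\ref{thm:A}. A \emph{rational plane} is a two-dimensional subspace $P\subset V$ with $\psi|_P\ne0$.

\subsection{Elliptic curves do not vary}
The first lemma is the basic observation of \cite[\S1.5]{GMST}, in the form that we need.

\begin{lm}\label{lm:elliptic}
Let $P$ be a rational plane. Only countably many lines of $P_\CC$ are contained in some $F_y$.
\end{lm}

\begin{proof}
The set $T=\{y\in\wt Y: F_y\cap P_\CC\ne0\}$ is closed analytic, and it is preserved by the stabilizer $\pi_P\subset\pi$ of $P$. For $y\in T$ the intersection is a line $\ell_y$, and $P_\CC=\ell_y\oplus\bar\ell_y$. So $J_y$ preserves $P_\RR$, and $E_y=P_\RR/(P\cap\Lambda)$ is an elliptic curve with period $\ell_y$.

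We claim that $\pi_P\backslash T$ is compact. Let $v,w$ be a basis of $P\cap\Lambda$. For every $y\in T$, the norm of $v\wedge w$ for the inner product $\psi(\cdot,J_y\cdot)$ is $|\psi(v,w)|$. Choose a compact $\Omega\subset\wt Y$ with $\pi\Omega=\wt Y$. If $\gamma T$ meets $\Omega$, then $\gamma(v\wedge w)$ lies in a fixed bounded, hence finite, subset of $\bigwedge^2\Lambda$. Such $\gamma$ therefore lie in finitely many cosets $\gamma_r\pi_P$, and the compact sets $T\cap\gamma_r^{-1}\Omega$ cover $\pi_P\backslash T$.

The holomorphic function $j(E_y)$ on the compact analytic space $\pi_P\backslash T$ takes finitely many values, and each value comes from countably many lines.
\end{proof}

\subsection{A transversality lemma}
Consider the flat principal bundle
\[
B=\pi\backslash\bigl(\wt Y\times H(\CC)\bigr),\qquad \gamma\cdot(y,h)=(\gamma y,\gamma h).
\]
It carries the $\fh_\CC$-valued connection form $\omega=h^{-1}dh$, and the map
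\[
\Phi:B\to\LG(V_\CC),\qquad [y,h]\mapsto h^{-1}F_y .
\]
All three objects are algebraic. Indeed, as $Y$ is projective, GAGA applies to the vector bundle $\pi\backslash(\wt Y\times V_\CC)$, to its connection, to its Hodge subbundle and to its flat tensors. The reductive group $H$ is the stabilizer of finitely many tensors, and these cut out $B$ in the frame bundle.

For $X\subset B$ we denote by $\wt X$ its preimage in $\wt Y\times H(\CC)$, and by $\pr:\wt X\to H(\CC)$ the projection. The next proof follows the method of \cite{BCFN}.

\begin{lm}\label{lm:transversal}
Assume that $H$ is $\QQ$-simple. Let $C\subset\wt Y$ be an irreducible closed analytic subset that contains a generic point, and on which the period map is not constant. Let $h_0\in H(\CC)$, and let $X\subset B$ be the Zariski closure of the image of $C\times\{h_0\}$. Then for all $y$ in a nonempty open subset of $C$, the space $\wt X$ is smooth at $(y,h_0)$ and $\pr$ is a submersion there.
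\end{lm}

\begin{proof}
As $C$ is irreducible, so is $X$, and every nonempty open subset of $C$ has Zariski dense image in $X$. Let $X^\circ$ be the Zariski open set of smooth points of $X$ at which $\omega|_X$ has maximal rank. Its preimage $C^\circ\subset C$ is open and nonempty. We must show that $\omega(T_xX)=\fh_\CC$ for $x\in X^\circ$.

The rule $x\mapsto\omega(T_xX)$ is a morphism from $X^\circ$ to a Grassmannian of $\fh_\CC$. Fix $y\in C^\circ$. Near $(y,h_0)$ the map $\pr$ has constant rank, so it is a submersion onto a submanifold $M\subset H(\CC)$, and our morphism is $[y',h]\mapsto h^{-1}T_hM$. It is thus constant on a neighborhood of $y$ in $C$, and hence on all of $X^\circ$. Call its value $\fn$. Restricting the equation $d\omega+\frac12[\omega,\omega]=0$ to $X^\circ$ shows that $\fn$ is a Lie subalgebra. Let $N\subset H(\CC)$ be the corresponding connected Lie subgroup.

A smooth loop in $X^\circ$ based at $[y,h_0]$ lifts to a path from $(y,h_0)$ to some $(\gamma y,\gamma h_0)$. Along this path $h^{-1}dh$ takes values in $\fn$, so $h_0^{-1}\gamma h_0\in N$. Thus $h_0Nh_0^{-1}$ contains the monodromy group of the pull-back of $A$ to $X^\circ$. This pull-back has non-constant period map. Its generic Hodge group is $G$, because $C^\circ$ contains a generic point by Baire's theorem. Since $H$ is $\QQ$-simple, Theorem~\ref{thm:monodromy} shows that $N$ is Zariski dense in $H_\CC$.

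As $N$ normalizes $\fn$, it follows that $\fn$ is an ideal of the semisimple algebra $\fh_\CC$. Then $N$ is Zariski closed, and so $\fn=\fh_\CC$.
\end{proof}

\subsection{The criterion}

\begin{prop}\label{prop:criterion}
Assume that $H$ is $\QQ$-simple, and that there is a rational plane $P$ such that
\begin{itemize}
\item[(a)] some subgroup $S\cong\SL_2$ of $H$ preserves $P$ and acts on it as $\SL(P)$;
\item[(b)] for every $y\in\wt Y$ there is $h\in H(\RR)$ such that $J_y$ preserves $hP_\RR$.
\end{itemize}
Then $d\le g-1$.
\end{prop}

\begin{proof}
Suppose that $d\ge g$. A Lagrangian that contains a line $\ell\subset P_\CC$ is the sum of $\ell$ and a Lagrangian of $P_\CC^\perp$. So the Lagrangians meeting $P_\CC$ form a smooth subvariety
\[
\Sigma\cong\PP(P_\CC)\times\LG(P_\CC^\perp)
\]
of codimension $g-1$ in $\LG(V_\CC)$.

Choose a generic point $y_0$ at which the period map has rank $d$, and let $h_0\in H(\RR)$ be given by (b) for $y_0$. The irreducible set $\{[y_0,h_0s]:s\in S(\CC)\}$ lies in $\Phi^{-1}(\Sigma)$. Let $X$ be an irreducible component of $\Phi^{-1}(\Sigma)$ containing it, and let $t:X\to\PP(P_\CC)$ be the first coordinate of $\Phi$. By (a), the morphism $t$ is not constant.

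Let $C$ be an irreducible component through $y_0$ of $\{y:(y,h_0)\in\wt X\}$. Since $X$ has codimension at most $g-1$ in $B$,
\begin{equation}\label{eq:dimC}
\dim C\ \ge\ \dim X-\dim H\ \ge\ \dim Y-(g-1)\ >\ \dim Y-d .
\end{equation}
Hence the period map is not constant on $C$. By Lemma~\ref{lm:transversal}, the Zariski closure of the image of $C\times\{h_0\}$ has dimension at least $\dim C+\dim H$. By \eqref{eq:dimC} this closure is $X$. In particular $t$ is not constant on any nonempty open subset of $C\times\{h_0\}$.

We can therefore choose a smooth point $y_1$ of $C$, in the open set given by the lemma, at which the differential of $t$ along $C$ is nonzero. Then
\[
(\pr,t):\wt X\longrightarrow H(\CC)\times\PP(P_\CC)
\]
is a submersion at $(y_1,h_0)$. Its image contains a product $O_1\times O_2$ of nonempty open sets with $h_0\in O_1$. By Fact~\ref{fact:groups} there is $h\in H(\QQ)\cap O_1$. For every $\ell\in O_2$ we then have $h\ell\subset F_y$ for some $y$. This contradicts Lemma~\ref{lm:elliptic} for the rational plane $hP$.
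\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
A Hodge-generic compact subvariety $Z$ gives a complete family with $H=\Sp(V)$. Any rational plane satisfies (a). It also satisfies (b), because $\Sp(V_\RR)$ acts transitively on symplectic planes. Hence $\dim Z\le g-1$.

Conversely, the Satake compactification of $\cA_g$ is projective, with boundary of codimension $g$. Given $x\in\cA_g$, cut it by $\dim\cA_g-g+1$ general hyperplanes through $x$. The result misses the boundary, so a component through $x$ is a compact subvariety of $\cA_g$ of dimension at least $g-1$. A very general $x$ has Hodge group $\Sp_{2g}$, and both claims follow.
\end{proof}

\section{Families with simple generic fiber}\label{sec:simple}

In this section we prove Theorem~\ref{thm:C}, by showing that a counterexample would satisfy the hypotheses of Proposition~\ref{prop:criterion}. We use the notation of Section~\ref{sec:albert}.

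\subsection{Counting moduli}

\begin{lm}\label{lm:e}
In the setting of Fact~\ref{fact:weights}, put $u=\dim U$.
\begin{itemize}
\item[(i)] We have $e\le u^2/4$. If $U$ is symplectic, then $e\le u(u+2)/8$. If $U$ is orthogonal, then $e\le u(u-2)/8$.
\item[(ii)] If $e\ge u$, or if $U$ is symplectic and $2e\ge u$, then $\fs$ is $\fsl(U)$, $\fsp(U)$ or $\fso(U)$.
\end{itemize}
\end{lm}

\begin{proof}
(i) First, $e\le\dim U^+\cdot\dim U^-\le u^2/4$. If $\fs$ preserves a non-degenerate form, then the two eigenvalues are opposite, so $U^+$ and $U^-$ are isotropic and dual to each other. An element of $\fs\cap\Hom(U^-,U^+)$ is then a bilinear form on $U^-$, symmetric if $U$ is symplectic and alternating if $U$ is orthogonal.

(ii) In case (b) of Fact~\ref{fact:weights} we have $u\ge\binom{e+1}{2}>2e$. In case (c) we have $u>2e$ unless $(e,u)$ is $(5,8)$ or $(8,16)$. In these two cases $u>e$, and $U$ is not symplectic: the spin representation of $\fso_7$ is orthogonal, and the half-spin representations of $\fso_{10}$ are not self-dual.
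\end{proof}

Fix a generic point $y$ at which the period map has rank $d$, and put $J=J_y$. The derivative at $y$ of the map $y'\mapsto J_{y'}\in\fg_\RR$ has real rank $2d$, and its values anticommute with $J$. The elements of $\fg_\CC$ that anticommute with $J$ form the sum of the two conjugate eigenspaces $\fg^\pm\subset\fh_\CC$ of $\ad J$, with eigenvalues $\pm2i$. Hence $d\le\dim\fg^+$.

The center of $\fg_\CC$ acts on $W_\sigma$ by scalars. So $W_\sigma$ is a tensor product of irreducible representations of those simple factors of $\fh_\CC$ that act nontrivially on it. Call a tensor factor \emph{active} if $J$ has a nonzero component in the corresponding simple factor. Such a component is semisimple and traceless, so it has at least two eigenvalues. Since $J$ has at most two eigenvalues, $W_\sigma$ has at most one active factor, and on that factor there are exactly two. (This observation is classical; see \cite[\S1]{MZ}.)

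Let $d_\sigma$ be the number $e$ of the active factor of $W_\sigma$. If there is no active factor, which means that $J$ is a scalar on $W_\sigma$, put $d_\sigma=0$. Every simple factor of $\fh_\CC$ that contributes to $\fg^+$ gives the active factor of some $W_\sigma$, and then contributes $d_\sigma$. Therefore
\begin{equation}\label{eq:count}
d\le\sum_\sigma d_\sigma,\qquad d_\sigma\le n^2/4 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:C}}
Assume, for contradiction, that
\begin{equation}\label{eq:big}
d\ge g,\qquad\text{and}\qquad d>(a-1)b^2/4\quad\text{whenever } g=ab .
\end{equation}
In particular $d>(k-1)m^2/4$. Since $d\ge km$, by \eqref{eq:count} there is an embedding $\sigma_0$ with $d_{\sigma_0}\ge m$.

\medskip
\emph{Step 1: $J$ is not a scalar on any $W_\sigma$, and $\delta=1$ in type IV.}

Suppose that $J$ is a scalar on some $W_\sigma$. Then $W_\sigma\ne V_\sigma\otimes\CC$, so the type is not I and $n\le m$. As $d_\sigma=0$, \eqref{eq:count} gives $d\le(k-1)m^2/4$. In type IV with $\delta\ge2$ we have $g=(k\delta)n$ and $d\le kn^2/4\le(k\delta-1)n^2/4$. Both conclusions contradict \eqref{eq:big}.

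Thus $n=2m$ in type I, and $n=m$ in all other types.

\medskip
\emph{Step 2: each $W_\sigma$ has only one tensor factor.}

By Galois conjugacy, the list of dimensions of the tensor factors is the same for all constituents. Suppose that it has at least two entries, so that all entries are at most $n/2$. In type I the tensor factors are self-dual, and Lemma~\ref{lm:e}(i) gives $d_\sigma\le m(m+2)/8$ for all $\sigma$. In the other types it gives the stronger bound $d_\sigma\le m^2/16$. Since $d_{\sigma_0}\ge m$, we get $m\ge6$.

Take a tensor factor of least dimension $u$, so that $u^2\le n\le2m$, and let $\fs$ be the corresponding simple factor of $\fh_\CC$. The component of $J$ in some Galois conjugate of $\fs$ is nonzero. Otherwise $J$ would lie in the Lie algebra of a proper $\QQ$-subgroup of $G=G_y$. So some $W_\tau$ has an active factor of dimension $u$, and $d_\tau\le u^2/4\le m/2$. Then $\tau\ne\sigma_0$, so $k\ge2$, and
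\[
d\le(k-1)\frac{m(m+2)}{8}+\frac m2\le(k-1)\frac{m^2+6m}{8}\le(k-1)\frac{m^2}{4}.
\]
This contradicts \eqref{eq:big}.

\medskip
\emph{Step 3: $\fh=[\fr,\fr]$, and $H$ is $\QQ$-simple.}

By Step 2 the image $\fs_\sigma$ of $\fh_\CC$ in $\End(W_\sigma)$ is simple. Since $d_{\sigma_0}\ge m$, Lemma~\ref{lm:e}(ii) shows that $\fs_\sigma$ is $\fsl(W_\sigma)$, $\fsp(W_\sigma)$ or $\fso(W_\sigma)$ for $\sigma=\sigma_0$. By conjugacy the same alternative holds for all $\sigma$. In the orthogonal case the type is not I, so $n=m\le d_{\sigma_0}\le n(n-2)/8$, and thus $n\ge10$.

Next, the constituents remain pairwise non-isomorphic under $\fh_\CC$. Indeed, on each of them $J$ acts as its component in $\fh_\CC$ plus a scalar. By Step 1 the spectrum of the sum is $\{i,-i\}$, so the scalar is determined by the $\fh_\CC$-module structure. Hence every $H$-endomorphism of $V$ commutes with $J$. This gives $\End_H(V)=D=\End_G(V)$, as required.

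In type IV, therefore, $W_\sigma$ is not self-dual under $\fs_\sigma$, and $\fs_\sigma=\fsl(W_\sigma)$. In the other types $\fs_\sigma$ preserves the form that defines $R_\sigma$, and an invariant form is unique up to a scalar. In all cases $\fs_\sigma=[\fr_\sigma,\fr_\sigma]$.

An automorphism of $\fsl_n$, of $\fsp_n$, or of $\fso_n$ with $n\ge10$ carries the standard representation to itself or to its dual. If two of the surjections $\fh_\CC\to\fs_\sigma$ had the same kernel, two different constituents would thus be isomorphic under $\fh_\CC$. So the kernels are distinct, and $\fh_\CC=\prod_\sigma\fs_\sigma=[\fr_\CC,\fr_\CC]$. The factors are Galois conjugate, so $H$ is $\QQ$-simple.

\medskip
\emph{Step 4: there is a nonzero $v\in V$ with $\phi(v,v)=0$.}

In type I we have $D^-=0$, and any $v$ will do.

In types II and IV we have $D^-=K\alpha$ for some $\alpha$. So $\phi(x,x)=q(x)\alpha$, where $q$ is a $G$-invariant quadratic form over $K$ in $2m$ variables. From $m\le d_{\sigma_0}\le m^2/4$ we get $2m\ge8$. Fix $\sigma$. By Step 1 and Schur's lemma there is $\zeta\in\fg_\RR$ such that $\xi=[J,\zeta]$ is nonzero on $V_\sigma$. As $\xi$ anticommutes with $J$, it is symmetric for $\psi(\cdot,J\cdot)$. So it has an eigenvector in $V_\sigma$ with nonzero real eigenvalue. The invariant form $q$ vanishes on this vector, and Fact~\ref{fact:HM} applies.

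In type III we have $m=n\ge10$ by Step 3, and $d\le km^2/8$ by Lemma~\ref{lm:e}(i). So \eqref{eq:big} forces $K=\QQ$. Write $D=L\oplus L\beta$, where $L=\QQ(\alpha)$ is imaginary quadratic and $\alpha,\beta\in D^-$ anticommute. Then
\[
\phi(x,x)=c(x)\alpha+Q(x)\beta,\qquad c(x)\in\QQ,\quad Q(x)\in L .
\]
Since $\beta\lambda^*=\lambda\beta$ for $\lambda\in L$, the function $Q$ is a quadratic form on the $m$-dimensional $L$-vector space $V$. The field $L$ has no real places, and the $\phi$-orthogonal of two vectors has $L$-dimension at least $m-4\ge6$. By Fact~\ref{fact:HM} we can thus choose, one after the other, pairwise $\phi$-orthogonal nonzero vectors $v_1,v_2,v_3$ with $Q(v_r)=0$. If some $c(v_r)$ vanishes, we are done. Otherwise the $v_r$ are linearly independent. Replacing $v_2$ by $\beta v_2$ keeps $Q(v_2)=0$ and multiplies $c(v_2)$ by $-\beta\beta^*<0$, so we may assume that $c(v_1)c(v_2)<0$. Then
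\[
\phi(x,x)=\Bigl(\sum_{r=1}^3c(v_r)\lambda_r\lambda_r^*\Bigr)\alpha\qquad\text{for }x=\sum_{r=1}^3\lambda_rv_r,\quad\lambda_r\in L .
\]
The coefficient of $\alpha$ is an indefinite rational quadratic form in six variables, and it has a nontrivial zero by Fact~\ref{fact:HM}.

\medskip
\emph{Step 5: construction of the plane $P$.}

Choose $w\in V$ with $\phi(v,w)=1$. Replacing $w$ by $w-\frac12\phi(w,w)v$, we also get $\phi(w,w)=0$. Then $P=\QQ v+\QQ w$ is a rational plane, and there is an orthogonal decomposition of $D$-modules
\[
V=(D\otimes_\QQ P)\oplus V',\qquad \phi(\lambda\otimes p,\lambda'\otimes p')=\det(p,p')\,\lambda\lambda'^* .
\]
Let $\SL(P)$ act on the first summand through $P$, and trivially on $V'$. This embeds $\SL(P)$ in $R$, and so in $H$ by Step 3. Thus condition (a) of Proposition~\ref{prop:criterion} holds.

To check (b), let $J=J_y$ now be the complex structure at an arbitrary point; it commutes with $D$. We define a second $D$-linear positive complex structure $J'$, which preserves $P_\RR$. On the first summand put $J'(\lambda v)=\lambda w$ and $J'(\lambda w)=-\lambda v$. This is positive because $\tr(\lambda\lambda^*)>0$. For the second summand, consider the isotropic subspace $I=D_\RR v$. Both $V'_\RR$ and the $J$-stable subspace $(I+JI)^\perp$ map isomorphically onto $I^\perp/I$ as symplectic $D$-modules. We let $J'$ on $V'_\RR$ be the transport of $J$.

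The element $J^{-1}J'\in R(\RR)$ is symmetric and positive definite for $\psi(\cdot,J\cdot)$. So it equals $e^{2\xi}$ for a unique symmetric $\xi$, and $\xi\in\fr_\RR$. Conjugation by $J$ inverts $J^{-1}J'$, hence $J\xi=-\xi J$. It follows that
\[
J'=e^{-\xi}Je^{\xi},\qquad \xi=-\tfrac14[J,[J,\xi]]\in[\fr_\RR,\fr_\RR]=\fh_\RR .
\]
Thus $J$ preserves $e^\xi P_\RR$, with $e^\xi\in H(\RR)$, which is (b).

Proposition~\ref{prop:criterion} now gives $d\le g-1$. This contradicts \eqref{eq:big} and proves Theorem~\ref{thm:C}. \qed

\section{The largest compact subvarieties}\label{sec:max}

In this section we deduce Theorem~\ref{thm:B}. Put
\[
\nu(g)=\left\lfloor\lfloor g/2\rfloor^2/4\right\rfloor,\qquad f(g)=\max\bigl(g-1,\nu(g)\bigr).
\]

\subsection{Two numerical inequalities}

\begin{lm}\label{lm:numerics}
\begin{itemize}
\item[(i)] If $g=ab$, then $\lfloor(a-1)b^2/4\rfloor\le f(g)$.
\item[(ii)] For $g_1,g_2\ge1$ we have $f(g_1)+f(g_2)\le f(g_1+g_2)$.
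\end{itemize}
\end{lm}

\begin{proof}
(i) This is clear for $a\le2$. For $a\ge3$ we have $(a-1)b^2/4\le g^2/18$. If $g\le17$, then $g^2/18<g$. If $g\ge18$, then $g^2/18\le(g-1)^2/16\le\lfloor g/2\rfloor^2/4$.

(ii) Both $g-1$ and $\nu(g)$ are superadditive. So we may assume that $f(g_1)=\nu(g_1)\ge g_1$ and $f(g_2)=g_2-1$. Then $g_1\ge16$. For $g\ge16$ we have $\nu(g+2)-\nu(g)\ge4$, and so
\[
\nu(g_1+g_2)\ge\nu(g_1)+4\lfloor g_2/2\rfloor\ge\nu(g_1)+g_2-1.\qedhere
\]
\end{proof}

\subsection{The unitary examples}
The following subvarieties belong to the families constructed by Shimura \cite{Sh}, and they are the ones used in \cite[\S7]{GMST}.

\begin{lm}\label{lm:unitary}
For $p,q\ge1$, the space $\cA_{2(p+q)}$ contains a compact subvariety of dimension $pq$.
\end{lm}

\begin{proof}
Let $L=\QQ(\sqrt2,i)$ and $V=L^{p+q}$, with the forms
\[
\eta(x,x')=\sum_{r\le p}x_r\bar x'_r+\sqrt2\sum_{r>p}x_r\bar x'_r,\qquad \psi=\tr_{L/\QQ}(i\eta).
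\]
Then $\psi$ is symplectic, and a symplectic basis spans a self-dual lattice $\Lambda$ of rank $4(p+q)$. The space $V_\RR$ is the sum of two Hermitian spaces $V_1$ and $V_2$, of signatures $(p+q,0)$ and $(p,q)$. The negative definite $q$-planes $N\subset V_2$ form a domain $\cD$ of dimension $pq$, homogeneous under $\SU(V_2)$.

For $N\in\cD$, let $J_N$ be $-i$ on $N$ and $i$ on the orthogonal complement of $N$ in $V_\RR$. This is a positive complex structure. Under the identification $V_\CC\cong V_\RR\oplus V_\RR^\vee$ of complex vector spaces, its $(-i)$-eigenspace is the sum of $N$ and its annihilator. So $N\mapsto J_N$ is a holomorphic injection of $\cD$ into the Siegel space.

The rational points of $\SU(\eta)$ embed in the compact group $\SU(V_1)$, so none of them is a nontrivial unipotent. By Fact~\ref{fact:groups}, the stabilizer $\Gamma$ of $\Lambda$ in $\SU(\eta)$ acts cocompactly on $\cD$. The holomorphic map $\Gamma\backslash\cD\to\cA_{2(p+q)}$ has countable fibers. Its image is a compact analytic subset of dimension $pq$, which is algebraic by Chow's theorem.
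\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We show by induction on $g$ that every complete family satisfies $d\le f(g)$. If the generic fiber is simple, this follows from Theorem~\ref{thm:C} and Lemma~\ref{lm:numerics}(i). Otherwise $V$ is the direct sum of two nonzero $G$-submodules. These are stable under $\pi$ and under every $J_y$, so they define two complete families over $Y$, of relative dimensions $g_1,g_2$ with $g_1+g_2=g$. Their period maps determine that of $A$. Hence $d\le f(g_1)+f(g_2)\le f(g)$ by Lemma~\ref{lm:numerics}(ii). This proves that $\mdc(\cA_g)\le f(g)$.

Conversely, $\mdc(\cA_g)\ge g-1$ by Theorem~\ref{thm:A}. For $g=2m\ge4$, Lemma~\ref{lm:unitary} with $p=\lfloor m/2\rfloor$ and $q=\lceil m/2\rceil$ gives a compact subvariety of dimension $\lfloor m^2/4\rfloor=\nu(g)$. Its product with a fixed elliptic curve has dimension $\nu(2m+1)$ in $\cA_{2m+1}$. Finally, $\nu(g)=0$ for $g\le3$.
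\end{proof}

\begin{rem}
We have not addressed the description of the subvarieties that attain $\mdc(\cA_g)$, for which see \cite[\S8.4]{GMST}. We only note that the value $g-1$ is also attained by subvarieties that are not Hodge-generic in $\cA_g$. Indeed, for $g\ge2$, a general hyperplane section of the Baily--Borel compactification of a $g$-dimensional Hilbert modular variety misses the finitely many cusps.
\end{rem}

\end{document}
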